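\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{The Optimal Rate of the Approximating Procedure\\ for Principal Eigenvalues in Dimension One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}\quad Chen, Wang and Zhang determine the mixed principal eigenvalue $\lambda_0$ of a one-dimensional elliptic operator up to a factor $4$, and iterate their variational formulas to get bounds $\delta_n'\le\lambda_0^{-1}\le\delta_n$. We prove that both sequences converge to $\lambda_0^{-1}$, with a relative error that is uniform over all operators with $\lambda_0>0$. The best constant $c_n$ in $\lambda_0\delta_n\le c_n$ satisfies
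$$c_1=\frac54,\qquad c_n=1+\Big(\frac14+o(1)\Big)\Big(\frac{\log n}{n}\Big)^{2/3}.$$
For the other sequence, $\lambda_0^{-1}\le(1+4/n)\,\delta_n'$. We also prove the convergence of the approximating procedure for the spectral gap, which those authors left open. No compactness is assumed.

\medskip
\noindent{\bf Keywords}\quad Principal eigenvalue, approximating procedure, convergence rate, Hardy inequality, spectral gap

\noindent{\bf MSC}\quad 60J60, 34L15

\section{Introduction}

This paper takes up the study in \cite{CWZ} of the principal eigenvalue of an elliptic operator on an interval $(0,D)$, $D\le\infty$. As there, the codes ND, DN and NN record whether the left and right endpoints are Neumann or Dirichlet. In the two mixed cases, \cite{CWZ} gives variational formulas for the eigenvalue $\lambda_0$ and deduces
$$\delta\le\delta_n'\le\lambda_0^{-1}\le\delta_n\le4\delta .$$
Here $\delta$ is the constant of Muckenhoupt \cite{Mu}, and $\delta_n,\delta_n'$ come from $n$ iterations of explicit test functions. The procedure goes back to Chen \cite{C01,C10}. These inequalities do not say how much is gained by iterating. In the NN-case there is a similar sequence $\eta_n$, and its convergence is the open question at the end of \cite[Section 5]{CWZ}.

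The closest later work is by Germain and Swan \cite{GS}, in the NN-case. When the inverse operator is compact, they prove that the normalized iterates converge in $L^2$, at a rate governed by the next eigenvalue, and that their successive ratios converge pointwise. They note that the iterated bounds are not guaranteed to converge in general. Nonlinear versions of the procedure are given in \cite{C15,CWZ14}, and convergence for the discrete $p$-Laplacian is treated by Li \cite{Li}. Chen and Saloff-Coste \cite{CS} obtain geometric convergence for birth--death chains with different algorithms, which solve the eigenequation at trial values. Conditions equivalent to $\delta<\infty$ are collected in \cite{GKPW}, and \cite{Ka} gives the current state of the sharp factors in Muckenhoupt-type estimates. We know of no earlier convergence rate for $\delta_n$ or $\delta_n'$ that is independent of the operator.

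Section 2 states the results in the ND-case. The first iterate already determines $\lambda_0$ up to the sharp factor $5/4$, and the worst relative error of $\delta_n$ is asymptotic to $\frac14(n^{-1}\log n)^{2/3}$. The proofs are in Section 3, apart from the construction of the extremal examples, which is in Appendix A. Section 4 covers the DN-case. Section 5 settles the question on $\eta_n$.

The difficulty is that $\delta_n$ is a supremum of ratios over the whole interval, and the relevant point moves with $n$. Our main step is to apply Harnack's inequality to the logarithm of the Green function, regarded as a function of the spectral parameter (Lemma \ref{harnack}). Several other ingredients are classical. Lemma \ref{factor} is the factorization behind the description of diffusion hitting times by Kent \cite{Ke} and Yamazato \cite{Ya}. Lemma \ref{agmon} uses the exponential weights of Agmon \cite{Ag}. The examples rely on the inverse spectral theory of Jacobi matrices \cite{GK}.

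\section{The ND-case}

Let
$$L=a(x)\frac{\dd^2}{\dd x^2}+b(x)\frac{\dd}{\dd x},\qquad C(x)=\int_0^x\frac ba,\qquad \mu(\dd x)=\frac{e^{C(x)}}{a(x)}\dd x,\qquad \nu(\dd x)=e^{-C(x)}\dd x .$$
Our standing hypothesis is that of \cite{CWZ}:
\begin{equation}\label{H}
a,b\text{ are Borel},\quad a>0\text{ on }(0,D),\quad b/a\text{ and }e^C/a\text{ are locally integrable on }[0,D].
\end{equation}
If $D=\infty$, read $[0,D]$ as $[0,\infty)$. Put $D(f)=\int_0^De^Cf'^2\,\dd x$. The eigenvalue $\lambda_0$ is the infimum of $D(f)/\mu(f^2)$ over nonzero, compactly supported $f\in C^1(0,D)\cap C[0,D]$, with $f(D)=0$ if $D<\infty$.

Set $\varphi(x)=\nu(x,D)$ and $\delta=\sup_x\mu(0,x)\varphi(x)$. Then $\lambda_0>0$ iff $\delta<\infty$ \cite[Theorem 2]{CWZ}, and we assume this from now on. Define
$$f_1=\sqrt\varphi,\qquad f_{n+1}(x)=\int_x^D\nu(\dd s)\int_0^sf_n\,\dd\mu,\qquad \delta_n=\sup_{(0,D)}\frac{f_{n+1}}{f_n}.$$
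For $0\le x_0<x_1<D$, define functions that vanish on $[x_1,D)$ by
$$f_1^{x_0,x_1}(x)=\nu(x\vee x_0,x_1),\qquad f_{n+1}^{x_0,x_1}(x)=\int_{x\vee x_0}^{x_1}\nu(\dd s)\int_0^sf_n^{x_0,x_1}\dd\mu,\qquad x<x_1,$$
and put
$$\delta_n'=\sup_{x_0<x_1}\ \inf_{[0,x_1)}\frac{f_{n+1}^{x_0,x_1}}{f_n^{x_0,x_1}},\qquad \bar\delta_n=\sup_{x_0<x_1}\frac{\mu\big((f_n^{x_0,x_1})^2\big)}{D(f_n^{x_0,x_1})}.$$
By \cite[Theorem 3]{CWZ},
\begin{equation}\label{known}
\delta\le\delta_n'\le\lambda_0^{-1}\le\delta_{n+1}\le\delta_n\le4\delta,\qquad n\ge1.
\end{equation}

Let $c_n$ be the supremum of $\lambda_0\delta_n$ over all $D$, $a$, $b$ satisfying \eqref{H} and $\lambda_0>0$. Thus $c_n$ is the best universal constant in
$$\delta_n^{-1}\le\lambda_0\le c_n\,\delta_n^{-1},$$
and \eqref{known} gives $c_n\le4$. The following is our main result.

\begin{thm}[Optimal rate]\label{main}\

$(1)$ We have $c_1=5/4$ and
$$c_n=1+\Big(\frac14+o(1)\Big)\Big(\frac{\log n}n\Big)^{2/3},\qquad n\to\infty .$$
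In particular, $\delta_n^{-1}\uparrow\lambda_0$ for every operator with $\lambda_0>0$.

$(2)$ The supremum $c_n$ is unchanged if only $D=1$, $b=0$ and smooth positive $a$ on $[0,1]$ are allowed.

$(3)$ There is a single operator on $(0,\infty)$, with smooth coefficients, such that $\lambda_0\delta_n\ge c_n-1/n$ for all $n\ge2$.
\end{thm}

By part (3), the rate cannot be improved even if the $o(1)$ is allowed to depend on the operator. The case $n=1$ gives an explicit estimate.

\begin{cor}[Explicit estimates]\label{cor}
We have $\delta_1^{-1}\le\lambda_0\le\frac54\,\delta_1^{-1}$, where
$$\delta_1=\sup_{x\in(0,D)}\bigg(\sqrt{\varphi(x)}\int_0^x\sqrt\varphi\,\dd\mu+\frac1{\sqrt{\varphi(x)}}\int_x^D\varphi^{3/2}\dd\mu\bigg).$$
The factor $5/4$ is best possible.
\end{cor}

The other two sequences were designed to bound $\lambda_0$ from above. They also bound it from below, and in the worst case they converge faster than $\delta_n$.

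\begin{thm}[Truncated sequences]\label{trunc}
For every $n\ge1$, we have $\bar\delta_n=\delta'_{2n-1}$ and
$$\delta_n'\le\lambda_0^{-1}\le\Big(1+\frac4n\Big)\delta_n' .$$
\end{thm}

We do not determine $c_n$ exactly for a fixed $n\ge2$, nor the best constant in Theorem \ref{trunc}.

\section{Proofs of the results in Section 2}

We first treat a model problem on the line, to which all the boundary conditions will be reduced. We write $A\lesssim B$ if $A$ is at most an absolute constant times $B$, and $\Delta_y$ for the unit mass at $y$.

Give $H^1(\R)$ the norm $\|h\|^2=\E(h)=\int(h'^2+h^2/4)$, and put $k_u(v)=e^{-|u-v|/2}$. Then $\E(h,k_u)=h(u)$ and $\|k_u\|=1$. For a nonzero Radon measure $w$ on $\R$, define
$$Kh(u)=\int k_uh\,\dd w,\qquad \rho(w)=\sup_{h\ne0}\frac{\int h^2\dd w}{\E(h)}.$$
By duality, $\rho(w)$ is the norm of $K$ on $L^2(w)$. Also $\rho(w)\le w(\R)$. If $\rho(w)<\infty$, then $\E(Kh_1,h_2)=\int h_1h_2\,\dd w$, so $K$ is a nonnegative self-adjoint operator on $H^1(\R)$ with norm $\rho(w)$. Let
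$$\gamma_n=\sup\bigg\{\frac{K^n1(u)}{\rho(w)\,K^{n-1}1(u)}:\ u\in\R,\ 0<\rho(w)<\infty\bigg\}.$$

\begin{lem}\label{first}
We have $\gamma_1=5/4$. The supremum $\gamma_n$ is unchanged if $w$ is required to have a smooth, compactly supported density.
\end{lem}

\begin{proof}
Testing with $\sqrt{k_u}$ gives $K1(u)\le\rho(w)\,\E(\sqrt{k_u})=\frac54\rho(w)$. For $w=\frac12\Delta_0+\frac3{16}\dd v$ we have $K1(0)=\frac54$. This measure has $\rho(w)\le1$, because $\frac12h(0)^2\le\int(h'^2+h^2/16)$.

Restricting $w$ to a large interval does not increase $\rho$. Neither does convolving the result with a mollifier, since $\rho$ is convex and translation invariant. The numbers $K^j1(u)$ converge in both approximations, by monotone and by weak convergence respectively.
\end{proof}

The next two propositions determine $\gamma_n$ asymptotically. The general initial function in the first is needed in Section 5.

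\begin{pro}\label{upper}
Let $w$ be absolutely continuous with $\rho(w)\le1$, and let $g\ge1$ satisfy $Kg\le\Gamma<\infty$ on $\R$. For each $\eps\in(0,1)$ and all $n\ge n_0(\eps,\Gamma)$,
$$K^{n+1}g\le\bigg(1+\Big(\frac14+\eps\Big)\Big(\frac{\log n}n\Big)^{2/3}\bigg)K^ng\qquad\text{on }\R .$$
\end{pro}

\begin{pro}\label{lower}
We have $\gamma_n\ge1+\big(\frac14-o(1)\big)(n^{-1}\log n)^{2/3}$.
\end{pro}

Proposition \ref{lower} is proved in Appendix A. For Proposition \ref{upper} we need four lemmas. In them, $w$ and $g$ are as in that proposition, and $w$ has compact support. Its density is also denoted by $w$. Put
$$G_z(u,v)=\big((1-zK)^{-1}k_u\big)(v),\qquad z\in\mathbb C\setminus[1,\infty).$$
Fix $x\in\R$ and let $q_j=K^jk_x>0$, so that $G_z(x,v)=\sum_{j\ge0}z^jq_j(v)$ for $|z|<1$.

\begin{lem}\label{factor}
Let $y>x$. There are nonzero finite measures $\sigma,\sigma'$ on $[0,1]$ and a summable sequence $s_i=s_i(y)\in[0,1]$, with each $s_i$ nondecreasing in $y$, such that
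\begin{equation}\label{fac}
G_z(x,y)=\int\frac{\sigma(\dd s)}{1-sz}\int\frac{\sigma'(\dd s')}{1-s'z}\ \prod_i\frac1{1-s_iz}.
\end{equation}
This function has no zero in $\mathbb C\setminus[1,\infty)$. Moreover,
\begin{equation}\label{markov}
G_z(x,v)=G_z(x,y)\,G_z(y,v)/G_z(y,y),\qquad v\ge y,\quad 0\le z<1.
\end{equation}
\end{lem}

\begin{proof}
Take $0\le z<1$. Let $\phi_\pm$ be the solutions of $-\phi''+\phi/4=zw\phi$ that equal $e^{\mp v/2}$ near $\pm\infty$. For $u\le v$, $G_z(u,v)$ is $\phi_-(u)\phi_+(v)$ divided by the Wronskian. This gives \eqref{markov}.

Let $\psi$ be the solution with $\psi(x)=0$ and $\psi'(x)=1$. Then
$$G_z(x,y)=G_z(x,x)\cdot\frac{\psi(y)\phi_+(y)}{\phi_+(x)}\cdot\frac1{\psi(y)}.$$
The middle factor is the value at $(y,y)$ of the Dirichlet Green function of $(x,\infty)$. The spectral theorem, for $K$ and for its compression to $H_0^1(x,\infty)$, expresses the first two factors as the integrals in \eqref{fac}.

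As a function of $z$, $\psi(y)$ is entire of order at most $1/2$. Its zeros are simple and are the Dirichlet eigenvalues on $(x,y)$. By Hadamard's theorem it is a positive multiple of $\prod(1-s_iz)$, where $s_1\ge s_2\ge\cdots$ are the eigenvalues of the compression of $K$ to $H_0^1(x,y)$. By the min-max principle, they lie in $[0,1]$ and increase with $y$. This proves \eqref{fac}, which extends by analyticity.

Every $z\notin[1,\infty)$ equals $1-\zeta^2$ for some $\zeta$ with $\re\zeta>0$, and
\begin{equation}\label{pos}
\re\frac{\zeta}{1-s(1-\zeta^2)}=\re\frac1{(1-s)/\zeta+s\zeta}>0,\qquad 0\le s\le1.
\end{equation}
Hence neither integral in \eqref{fac} vanishes.
\end{proof}

For $0<z<1$, define
$$M_y(z)=\sum_i\frac{s_iz}{1-s_iz},\qquad V_y(z)=zM_y'(z)=\sum_i\frac{s_iz}{(1-s_iz)^2}.$$
Both are nondecreasing in $y$, and $M_y$ is convex in $z$.

\begin{lem}\label{mode}
Let $y>x$, $0<z<1$ and $n\ge1$.

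$(1)$ If $zq_n(y)>q_{n-1}(y)$, then $M_y(z)\ge n-2/(1-z)$.

$(2)$ If $V_y(z)\ge V\ge2$, then $q_n(y)\lesssim V^{-1/2}(\log V)\,z^{-n}G_z(x,y)$.
\end{lem}

\begin{proof}
(1) By \eqref{fac}, the sequence $z^jq_j(y)$ is a mixture over $(s,s')$ of the sequences $p_j$ defined by
$$\sum_jp_jt^j=(1-szt)^{-1}(1-s'zt)^{-1}\prod_i(1-s_izt)^{-1}.$$
So $p_n>p_{n-1}$ for some $(s,s')$. A convolution of geometric sequences is log-concave, and therefore $p_0\le\dots\le p_n$. Logarithmic differentiation gives
$$np_n=\sum_{j=1}^n\Big((sz)^j+(s'z)^j+\sum_i(s_iz)^j\Big)p_{n-j}\le\Big(\frac2{1-z}+M_y(z)\Big)p_n .$$

(2) Use \eqref{fac} and the identity $|1-te^{\mathrm i\vartheta}|^2=(1-t)^2+4t\sin^2(\vartheta/2)$. They give
$$|G_{ze^{\mathrm i\vartheta}}(x,y)|\le\big(1+4V\sin^2(\vartheta/2)\big)^{-1/2}G_z(x,y).$$
Now apply Cauchy's formula on the circle of radius $z$.
\end{proof}

The exponent $2/3$ comes from the next lemma.

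\begin{lem}\label{harnack}
Let $y>x$ and $z=1-\kappa^2$, where $0<\kappa\le1/2$ and $n\kappa^3\ge60$. If $M_y(z)\ge n-27\kappa^{-2}$, then
$$z^{-n}G_z(x,y)\lesssim\kappa^{-1}e^{-4n\kappa^3/3}\,\|q_n\|\sqrt{G_z(y,y)}.$$
\end{lem}

\begin{proof}
Put $A=z^{-n}G_z(x,y)$, and note that $A\ge\sum_{j<n}q_j(y)$. Let $\sigma_+-\sigma_-$ be the Jordan decomposition of the spectral measure of $K$ for the pair $(q_n,k_y)$. For $\re\zeta>0$ and $t=1-\zeta^2$,
$$G_t(x,y)=\sum_{j<n}t^jq_j(y)+t^n\big(S_+(\zeta)-S_-(\zeta)\big),\qquad S_\pm(\zeta)=\int\frac{\sigma_\pm(\dd s)}{1-st}.$$
Since $\max(1,|t|)\le|1+\zeta|^2$, it follows that
$$|G_t(x,y)|\le|1+\zeta|^{2n}\big(A+|S_+|+|S_-|\big).$$
Define the analytic function
$$Q=(\zeta A)^{1/2}+(\zeta S_+)^{1/2}+(\zeta S_-)^{1/2}.$$
By \eqref{pos}, each term either vanishes identically or has its argument in $(-\pi/4,\pi/4)$. Hence $2|Q|^2\ge|\zeta|(A+|S_+|+|S_-|)$. As $G_t(x,y)$ has no zeros, the function
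$$U(\zeta)=\log\frac{2|Q(\zeta)|^2\,|1+\zeta|^{2n}}{|\zeta|\,|G_{1-\zeta^2}(x,y)|}$$
is harmonic and nonnegative on $\{\re\zeta>0\}$. Harnack's inequality for the half-plane gives $\kappa U'(\kappa)\le U(\kappa)$, where $U'$ is the derivative along the real axis.

On that axis $\zeta Q^2$ is nondecreasing, because $\zeta^2/(1-s+s\zeta^2)$ is. Also $z\,\partial_z\log G_z(x,y)\ge M_y(z)$ by \eqref{fac}. Therefore
$$\kappa U'(\kappa)\ge-2+\frac{2n\kappa}{1+\kappa}+\frac{2\kappa^2}{1-\kappa^2}M_y(z)\ge\frac{2n\kappa}{1-\kappa^2}-74 .$$
With $S=S_+(\kappa)+S_-(\kappa)$ we have $Q(\kappa)^2\le3\kappa(A+S)$, so
$$U(\kappa)\le\log\big(6(1+S/A)\big)+n\log\frac{1+\kappa}{1-\kappa}.$$
Comparing power series shows that
$$\frac{2\kappa}{1-\kappa^2}-\log\frac{1+\kappa}{1-\kappa}\ge\frac43\kappa^3 .$$
Thus $6(1+S/A)\ge e^{4n\kappa^3/3-74}$. Since $n\kappa^3\ge60$, this gives $A\lesssim e^{-4n\kappa^3/3}S$. Finally, by the spectral theorem,
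$$S\le\|q_n\|\,\|(1-zK)^{-1}k_y\|\le\kappa^{-1}\|q_n\|\sqrt{G_z(y,y)},$$
and the lemma follows.
\end{proof}

\begin{lem}\label{agmon}
For $z=1-\kappa^2$ with $0<\kappa\le1/2$, and every $y\in\R$,
$$\int G_z(y,\cdot)\,g\,\dd w\lesssim\Gamma\kappa^{-3/2}\sqrt{G_z(y,y)}.$$
\end{lem}

\begin{proof}
Let $h=G_z(y,\cdot)$, so that $h=k_y+zKh$. Since $\int k_u(v)\,\dd v=4$,
$$\int hg\,\dd w=Kg(y)+z\int h\,Kg\,\dd w\le\Gamma\Big(1+z\int h\,\dd w\Big)=\frac\Gamma4\int h\,\dd v .$$
Let $\chi(v)=e^{\beta|v-y|}$ with $\beta=\kappa/\sqrt8<1/4$. Both $h$ and $h'$ are $O(e^{-|v|/2})$, so $h\chi^2\in H^1(\R)$ and
$$\E(h\chi)=\E(h,h\chi^2)+\int h^2\chi'^2\dd v=h(y)+z\int(h\chi)^2\dd w+\beta^2\int(h\chi)^2\dd v .$$
On the other hand, $\rho(w)\le1$ gives
$$\E(h\chi)-z\int(h\chi)^2\dd w\ge\kappa^2\E(h\chi)\ge2\beta^2\int(h\chi)^2\dd v .$$
Hence $\int(h\chi)^2\dd v\le\beta^{-2}h(y)$. The Cauchy--Schwarz inequality now yields $\int h\,\dd v\le\beta^{-3/2}\sqrt{h(y)}$.
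\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
By monotone convergence we may assume that $w$ has compact support. Fix $x$ and put $m_j=K^jg(x)=\int q_{j-1}g\,\dd w$. Since $q_n=\int k_v\,q_{n-1}(v)\,w(\dd v)$ and $g\ge1$, we have $\|q_n\|\le m_n$. So, whenever Lemma \ref{harnack} applies, it combines with \eqref{markov} and Lemma \ref{agmon} to give
\begin{equation}\label{tail}
z^{-n}\int_y^\infty G_z(x,\cdot)\,g\,\dd w\lesssim\Gamma\kappa^{-5/2}e^{-4n\kappa^3/3}\,m_n .
\end{equation}
For large $n$, choose
$$\kappa^3=(1+\eps)\frac{\log n}{8n},\qquad z=1-\kappa^2,\qquad z'=1-(3\kappa)^2,$$
and let $B(t)=\{v:tq_n(v)>q_{n-1}(v)\}$. Then
\begin{equation}\label{split}
zm_{n+1}-m_n=\int(zq_n-q_{n-1})g\,\dd w\le8\kappa^2\int_{B(z)}q_ng\,\dd w+\int_{B(z')}q_ng\,\dd w .
\end{equation}
Let $y\in B(z)$ with $y>x$. There are two cases.

(a) Suppose $M_y(z')\ge n-3\kappa^{-2}$. By Lemma \ref{mode}(1), this includes all $y\in B(z')$. Apply \eqref{tail} with $(z',3\kappa)$ in place of $(z,\kappa)$, and use $q_n\le z'^{-n}G_{z'}(x,\cdot)$. We get
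$$\int_y^\infty q_ng\,\dd w\lesssim\Gamma n^{5/6-9/2}\,m_n .$$

(b) Otherwise, Lemma \ref{mode}(1) gives $M_y(z)-M_y(z')\ge\kappa^{-2}$. By convexity, $V_v(z)\ge V_y(z)\ge z/(8\kappa^4)$ for all $v\ge y$. Lemma \ref{mode}(2) and \eqref{tail} now give
$$\int_y^\infty q_ng\,\dd w\lesssim\Gamma\kappa^{-1/2}n^{-(1+\eps)/6}(\log n)\,m_n\lesssim\Gamma n^{-\eps/6}(\log n)\,m_n .$$

Let $y$ decrease to the infimum of $B(z)\cap(x,\infty)$, or of $B(z')\cap(x,\infty)$, within that set. Argue symmetrically on $(-\infty,x)$. The last two integrals in \eqref{split} are then $o(1)\,m_n$ and $o(\kappa^2)\,m_n$ respectively, with errors depending only on $\eps$ and $\Gamma$. Hence $m_{n+1}\le(1+\kappa^2+o(\kappa^2))\,m_n$. This suffices, since $\kappa^2=\frac14(1+\eps)^{2/3}(n^{-1}\log n)^{2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
By Lemma \ref{first}, Proposition \ref{upper} with $g=1$, and Proposition \ref{lower}, the formulas in part (1) hold for $\gamma_n$. Steps (a) and (b) show that $c_n=\gamma_n$.

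(a) Given $L$, let $w$ be the image of $\varphi\,\dd\mu$ under $\log\varphi$. By Fubini's theorem, $f_{n+1}(x)=\int(\varphi(x)\wedge\varphi)f_n\,\dd\mu$. This gives the formula for $\delta_1$ in Corollary \ref{cor}. Since $s\wedge t=\sqrt{st}\,e^{-|\log s-\log t|/2}$, it also gives
$$f_{n+1}=\sqrt\varphi\;(K^n1)(\log\varphi).$$
For $h\in C_c^\infty(\R)$, the function $f=\sqrt\varphi\,h(\log\varphi)$ satisfies the boundary conditions in the definition of $\lambda_0$, and
$$\mu(f^2)=\int h^2\dd w,\qquad D(f)\le\int_\R(h'+h/2)^2=\E(h).$$
Thus $\rho(w)\le\lambda_0^{-1}\le\delta_n\le\gamma_n\rho(w)$. It follows that $c_n\le\gamma_n$. Letting $n\to\infty$, we also get $\rho(w)=\lambda_0^{-1}$.

(b) Take a nearly optimal pair $(w,u)$ for $\gamma_n$, where $w$ has a smooth, compactly supported density. Translate it into $(-\infty,0)$, and add a small multiple of $e^{2v}\mathbf 1_{\{v<0\}}\dd v$. The pair stays nearly optimal. Let $\omega$ be the new density. Then $w$ arises as in (a) from
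$$D=1,\qquad b=0,\qquad \varphi=1-x,\qquad a=\varphi^2/\omega(\log\varphi).$$
This $a$ is constant near $1$, and is smooth and positive on $[0,1]$. This proves $c_n\ge\gamma_n$ and part (2).

(c) Let $w_1=e^{2v}\mathbf 1_{\{v<0\}}\dd v$, so that $\rho(w_1)\le1/2$. For $n\ge2$, choose $w_n$ with a smooth, compactly supported density and $\rho(w_n)<1$, and a point $u_n$, such that the operator $K$ of $w_n$ satisfies
\begin{equation}\label{strict}
K^n1(u_n)>(\gamma_n-1/n)\,K^{n-1}1(u_n).
\end{equation}
Translate $(w_n,u_n)$ towards $-\infty$, and let $w'=w_1+\dots+w_{n-1}$. Then $\iint k_u(v)\,w'(\dd u)\,w_n(\dd v)\to0$. Hence $\rho(w'+w_n)\to\rho(w')\vee\rho(w_n)$, and each $K^j1(u_l)$, $l\le n$, tends to its value for the separate piece.

We can therefore place $(w_n,u_n)$ in $(-\infty,-n)$, inductively, so that every partial sum has $\rho<1$ and satisfies all the inequalities \eqref{strict} introduced so far. By monotone convergence, $w=\sum w_n$ has $\rho(w)\le1$ and satisfies \eqref{strict} with $\ge$ for all $n\ge2$. Its density $\omega$ is smooth and positive on $(-\infty,0]$. It arises as in (a) from $D=\infty$ and $a(x)=b(x)=1/\omega(-x)$. For this operator, $\delta\le\sup_u\int k_u^2\,\dd w\le1$. This proves part (3).
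\end{proof}

\begin{proof}[Proof of Theorem \ref{trunc}]
(a) Fix $x_1$. Use the variable $s=\nu(x,x_1)\in(0,S)$, where $S=\nu(0,x_1)$, and put $r(s)=\mu(0,x)$. Primes now denote $\dd/\dd s$. Let $s_0$ correspond to $x_0$, and write $h_n=f_n^{x_0,x_1}$.

Let $T$ be the operator on $L^2(0,s_0)$ with kernel $r(s\vee t)$. If $f$ vanishes at $s=0$ and is constant beyond $s_0$, then $\mu(f^2)=\langle f',Tf'\rangle$, so $T\ge0$. Also $h_n'=T^{n-1}1$ on $(0,s_0)$. With $y_j=y_j(s_0)=\langle1,T^j1\rangle$, we get
$$h_n(s_0)=y_{n-1},\qquad D(h_n)=y_{2n-2},\qquad \mu(h_n^2)=y_{2n-1}.$$
The ratio $h_2/h_1$ is nonincreasing in $s$, since $h_2$ is concave. If $h_{n+1}/h_n$ is nonincreasing, then so is $h_{n+2}'/h_{n+1}'=\int_s^Sh_{n+1}\dd\mu\big/\int_s^Sh_n\,\dd\mu$ on $(0,s_0)$, and hence so is $h_{n+2}/h_{n+1}$. The infimum defining $\delta_n'$ is thus attained at $s_0$, and
$$\delta_n'=\sup_{x_0<x_1}y_n/y_{n-1},\qquad \bar\delta_n=\delta'_{2n-1}.$$
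Since $(y_j)$ is a moment sequence, $y_n/y_{n-1}$ and $\delta_n'$ are nondecreasing in $n$.

(b) It now suffices to prove $\lambda_0^{-1}\le(1+2/m)\,\delta_n'$ for $n=2m-1$. Multiply $\mu$ by a constant so that $\delta_n'=1$. Regard $y_j$ as a function of the endpoint, and put $e_0=1$ and $e_j=ry_{j-1}$. Differentiating the $(j+1)$-fold integral $y_j$ gives
$$y_j'=\sum_{i+l=j}e_ie_l .$$
Since $y_1\ge ry_0^2$, the ratios $e_{j+1}/e_j$ are nondecreasing in $j\ge0$. They are at most $1$ for $j\le n$. Set
$$z=\frac m{m+2},\qquad \beta_j=z^je_j,\qquad Y=\sum_{j<n}z^jy_j+\frac{2z^ny_n}{1-z},\qquad t_l=\sum_{j=l}^n\beta_j+\frac{2\beta_{n+1}}{1-z}.$$
Then $1+zrY=t_0$, and $t_l\le\beta_l(1+z^{n+1-l})/(1-z)$. Moreover,
$$Y'=\sum_{i+l<n}\beta_i\beta_l+\frac4{1-z}\sum_{i<m}\beta_i\beta_{n-i},\qquad t_0^2=\sum_{i+l<n}\beta_i\beta_l+2\sum_{i<m}\beta_it_{n-i}+t_m^2 .$$
For $i<m$, log-convexity gives $e_ie_{n-i}\ge e_{m-1}e_m\ge e_m^2$, that is, $\beta_i\beta_{n-i}\ge\beta_m^2/z$. Therefore
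\begin{align*}
Y'-(1+zrY)^2&\ge\frac{\beta_m^2}{(1-z)^2}\bigg(\frac{2(1-z)}z\sum_{i=1}^m(1-z^i)-(1+z^m)^2\bigg)\\
&=\frac{\beta_m^2}{(1-z)^2}\,(1-z^{2m})\ \ge\ 0 .
\end{align*}

(c) Let $f$ vanish at $s=0$ and have $D(f)<\infty$. By (b),
$$f'^2-2zrff'-(f^2/Y)'\ge\big(f'-(zr+1/Y)f\big)^2\ge0 .$$
Since $Y\ge s$, we have $f^2/Y\to0$ at $0$. Integrating over $(0,s_0)$ gives $D(f)\ge z\,\mu\big(f(\cdot\wedge s_0)^2\big)$. Let $s_0\uparrow S$. As $x_1<D$ is arbitrary, and functions vanishing near $D$ suffice to compute $\lambda_0$, we obtain $\lambda_0\ge z$.
\end{proof}

\section{The DN-case}

Now $\lambda_0$ is the infimum of $D(f)/\mu(f^2)$ over nonzero $f\in C^1(0,D)\cap C[0,D]$ with $f(0)=0$ and $D(f)<\infty$. Thus $\lambda_0^{-1}$ is the best constant in the weighted Hardy inequality. Put $\varphi(x)=\nu(0,x)$, and assume $\delta:=\sup_x\varphi(x)\mu(x,D)<\infty$. Define $\delta_n$, $\delta_n'$ and $\bar\delta_n$ as in Section 2, using
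\begin{align*}
f_1&=\sqrt\varphi,& f_{n+1}(x)&=\int_0^x\nu(\dd s)\int_s^Df_n\,\dd\mu,\\
f_1^{x_0}&=\varphi(\cdot\wedge x_0),& f_{n+1}^{x_0}(x)&=\int_0^{x\wedge x_0}\nu(\dd s)\int_s^Df_n^{x_0}\dd\mu,\qquad x_0\in(0,D).
\end{align*}
Then \eqref{known} holds by \cite[Theorem 6]{CWZ}.

\begin{thm}[Optimal rate]\label{DN}
For every $n\ge1$, with $c_n$ as in Theorem \ref{main},
$$c_n^{-1}\delta_n\le\lambda_0^{-1}\le\delta_n,\qquad \delta_n'\le\lambda_0^{-1}\le\Big(1+\frac4n\Big)\delta_n',\qquad \bar\delta_n=\delta'_{2n-1}.$$
The constant $c_n$ is best possible, and $4/n$ cannot be replaced by a number smaller than $3/(2n+1)$.
\end{thm}

\begin{proof}
Steps (a) and (b) in the proof of Theorem \ref{main} apply with the present $\varphi$; in (b), take $\varphi=x$. The proof of Theorem \ref{trunc} applies with $s=\nu(0,x)$ and $r(s)=\mu(x,D)$.

For the last assertion take $D=\infty$, $a=(1+x)^2$ and $b=0$. Then $r(s)=1/(1+s)$, and $\lambda_0=1/4$ by the sharpness of the classical Hardy inequality. Let $\mathsf C_j$ be the Catalan numbers. We claim that $d_j=e_j/\mathsf C_j$ is nonincreasing in $j$ at every $s$. Clearly $d_1\le d_0$.

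Let $I_j$ have the law $P(I_j=i)=\mathsf C_i\mathsf C_{j-i}/\mathsf C_{j+1}$, $0\le i\le j$. Since $(\mathsf C_j)$ is log-convex, $P(I_j=i)\le P(I_{j-1}=i)$ for $i<j$. So $I_j$ stochastically dominates $I_{j-1}$. By the symmetry $i\mapsto j-i$, it is dominated by $I_{j-1}+1$. The quantile coupling therefore has $I_{j-1}\le I_j\le I_{j-1}+1$ (compare \cite{LW}). If $d_0\ge\dots\ge d_j$ everywhere, then
$$y_j'/\mathsf C_{j+1}=E\big[d_{I_j}d_{j-I_j}\big]\le E\big[d_{I_{j-1}}d_{j-1-I_{j-1}}\big]=y_{j-1}'/\mathsf C_j .$$
Integration gives $d_{j+1}\le d_j$, which proves the claim. Hence $\delta_n'\le\mathsf C_{n+1}/\mathsf C_n=(4n+2)/(n+2)$, and so $\lambda_0^{-1}\ge\big(1+3/(2n+1)\big)\delta_n'$.
\end{proof}

\section{The NN-case}

Keep $\varphi$ and $\delta<\infty$ from Section 4, so that $\mu$ is finite. Write $\bar f=f-\mu(f)/\mu(0,D)$. The spectral gap $\lambda_1>0$ is the infimum of $D(f)/\mu(\bar f^2)$ over nonconstant $f\in C^1(0,D)\cap C[0,D]\cap L^2(\mu)$. The procedure of \cite[Section 5]{CWZ} is
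$$f_1=\sqrt\varphi,\qquad f_{n+1}(x)=\int_0^x\nu(\dd s)\int_s^D\bar f_n\,\dd\mu,\qquad \eta_n=\sup_{(0,D)}\frac{f_{n+1}'}{f_n'}.$$
It is shown there that $f_n\in L^1(\mu)$ and $\eta_{n+1}\le\eta_n$. Define
$$\Lambda(x,y)=\frac{\mu(0,x\wedge y)\,\mu(x\vee y,D)}{\mu(0,D)},\qquad \theta(x)=\Lambda(x,x).$$
Let $\hat\eta_n$ be the sequence produced by the same procedure from $f_1=\int_0^{\cdot}\sqrt\theta\,\dd\nu$.

\begin{thm}[Convergence to the spectral gap]\label{NN}\

$(1)$ We have $\eta_n^{-1}\uparrow\lambda_1$. More precisely, with $o(1)$ depending only on $\delta\lambda_1$,
$$1\le\lambda_1\eta_n\le1+\Big(\frac14+o(1)\Big)\Big(\frac{\log n}n\Big)^{2/3}.$$

$(2)$ For every $n\ge1$, we have $1\le\lambda_1\hat\eta_n\le c_n$. In particular,
$$\hat\eta_1^{-1}\le\lambda_1\le\frac54\,\hat\eta_1^{-1},\qquad \hat\eta_1=\sup_{x\in(0,D)}\frac1{\sqrt{\theta(x)}}\int_0^D\Lambda(x,\cdot)\sqrt\theta\,\dd\nu .$$
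\end{thm}

\begin{proof}
(a) Let $u(x)=\log\big(\mu(0,x)/\mu(x,D)\big)$. It maps $(0,D)$ onto $\R$, and
$$\Lambda(x,y)=\sqrt{\theta(x)\theta(y)}\,e^{-|u(x)-u(y)|/2}.$$
The image $w$ of $\theta\,\dd\nu$ under $u$ is absolutely continuous. Associate a function $h$ with $f$ by $e^Cf'=\sqrt\theta\,h(u)$. Hoeffding's covariance identity gives
$$\int_x^D\bar f\,\dd\mu=\int_0^D\Lambda(x,y)f'(y)\,\dd y=\sqrt{\theta(x)}\,Kh(u(x)),\qquad \mu(\bar f^2)=\int h\,Kh\,\dd w .$$
Also $D(f)=\int h^2\dd w$. Hence $\lambda_1^{-1}$ is the norm of $K$ on $L^2(w)$, which is $\rho(w)$. One step of the procedure replaces $h$ by $Kh$.

By Schur's test, $\sup Kh/h\ge\rho(w)$ for positive $h$. This gives the lower bounds in (1) and (2). The initial function in (2) corresponds to $h=1$, so $\hat\eta_n\le\gamma_n\rho(w)=c_n/\lambda_1$.

(b) Let $g$ be associated with $2\sqrt{\delta\varphi}$, so that $\eta_n=\sup K^ng/K^{n-1}g$. Since $\theta(x)\le\mu(x,D)\le\delta/\varphi(x)$, we have $g(u)=\sqrt{\delta/(\varphi\theta)}\ge1$. For $f_1=\sqrt\varphi$, the bound $\varphi\le\delta/\mu(\cdot,D)$ gives
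$$\int_x^D\bar f_1\,\dd\mu\le\frac{\mu(0,x)}{\mu(0,D)}\int_x^D\sqrt\varphi\,\dd\mu\le\frac{\mu(0,x)}{\mu(0,D)}\,2\sqrt{\delta\mu(x,D)}\le2\sqrt{\delta\theta(x)}.$$
Thus $Kg\le4\delta$. Apply Proposition \ref{upper} to the measure $\lambda_1w$, with $\Gamma=4\delta\lambda_1$.
\end{proof}

\section*{Appendix A\quad Proof of Proposition \ref{lower}}

The example has two parts. The first is a chain of atoms whose spectrum makes Harnack's inequality in Lemma \ref{harnack} nearly an equality. The second is a distant half-line, which amplifies what the chain transmits.

Fix $\eps\in(0,1)$ and let $n$ be large. Put
$$\kappa^3=(1-\eps)\frac{\log n}{8n},\qquad z=1-\kappa^2,\qquad \alpha=2n\big(1+(1+\tfrac23\eps)\kappa^2\big),\qquad \tau=\lceil n^{2/3}\rceil .$$
Note that $n\kappa^3\to\infty$ and $\tau=o(n\kappa)$.

\medskip
(a) \emph{The spectrum.} The function $\xi(t)=(\alpha t-2n\arctan t)/\pi$ is an increasing bijection of $[0,\infty)$, and
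\begin{equation}\label{xi}
(1+t^2)\,\xi'(t)\lesssim n(t^2+\kappa^2).
\end{equation}
For $l\ge0$, let $t_l=\xi^{-1}(l)$ and $z_l=1+t_l^2$. Comparing monotone sums with integrals gives
\begin{gather}
\sum_l\frac1{z_l}\le1+\frac{\alpha-n}2\le n,\qquad \sum_l\frac{zz_l}{(z_l-z)^2}\lesssim\frac n\kappa,\label{sums}\\
\sum_l\frac z{z_l-z}\ge\int_0^\infty\frac{z\,\dd\xi(t)}{t^2+\kappa^2}=\frac z{2\kappa}\Big(\alpha-\frac{2n}{1+\kappa}\Big)=n+\big(\tfrac23\eps-o(1)\big)n\kappa .\notag
\end{gather}
Fix $N\ge1$ so large that
\begin{equation}\label{mean}
\sum_{l\le N}\frac z{z_l-z}\ge n+\frac12\eps n\kappa .
\end{equation}
For $i\le N$, let $F(t)=\log\big(|t^2-t_i^2|/(t^2+\kappa^2)\big)$. It decreases on $[0,t_i)$, and it is increasing and negative on $(t_i,\infty)$. Hence
$$\sum_{l\le N,\,l\ne i}F(t_l)\ge\int_0^\infty F\,\dd\xi=-\alpha\kappa-n\log z_i+2n\log(1+\kappa).$$
Here we used the classical integrals $\int_0^\infty F\,\dd t=-\pi\kappa$ and $\int_0^\infty F\,\dd t/(1+t^2)=\pi\log\big(\sqrt{z_i}/(1+\kappa)\big)$. Put $\Xi=e^{\alpha\kappa}(1+\kappa)^{-2n}$. Using also $\log\frac{1+\kappa}{1-\kappa}\ge2\kappa+\frac23\kappa^3$, we obtain
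\begin{equation}\label{prod}
\prod_{l\le N,\,l\ne i}\frac{z_l-z}{|z_l-z_i|}\le z_i^n\,\Xi,\qquad z^n\,\Xi\le e^{4(1+\eps)n\kappa^3/3}=n^{(1-\eps^2)/6}.
\end{equation}

\medskip
(b) \emph{The chain.} Let $Z=\sum_{i\le N}z_i^{-2\tau}$. There is a symmetric tridiagonal matrix $J$, indexed by $0,\dots,N$ and with negative entries next to the diagonal, whose eigenvalues are $z_0,\dots,z_N$ and whose unit eigenvectors satisfy $\phi_i(0)=Z^{-1/2}z_i^{-\tau}$. Up to signs, it is the Jacobi matrix of the measure $Z^{-1}\sum_iz_i^{-2\tau}\Delta_{z_i}$.

By Cramer's rule, $(J^{-1})_{kl}=P_kQ_l$ for $k\le l$, with all $P_k,Q_k>0$ (see \cite{GK}). The principal $2\times2$ minors are positive, so $P_k/Q_k$ is strictly increasing. Normalize so that $P_0=Q_0$, and put $\omega_k=P_kQ_k$ and $v_k=\log(Q_k/P_k)$. Then $v_N<\dots<v_0=0$ and
$$(J^{-1})_{kl}=\sqrt{\omega_k\omega_l}\;e^{-|v_k-v_l|/2}.$$
Let $w_1=\sum_k\omega_k\Delta_{v_k}$, with operator $K_1$. On $L^2(w_1)$, $K_1$ is unitarily equivalent to $J^{-1}$. Hence $\rho(w_1)=1$ and $\omega_k\le1$, and $\sum_k\omega_k\le n$ by \eqref{sums}.

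Put $x=v_N$, $A_j=K_1^jk_0(x)$ and $\Omega=(\sqrt{\omega_k})_k$. Then
\begin{gather}
A(\lambda):=\sum_{j\ge0}A_j\lambda^j=\frac{\big((J-\lambda)^{-1}\big)_{0N}}{\sqrt{\omega_0\omega_N}}=\frac{\text{const}}{\prod_{l\le N}(z_l-\lambda)},\label{A}\\
K_1^j1(x)=\omega_N^{-1/2}\sum_{i\le N}z_i^{-j}\phi_i(N)\langle\phi_i,\Omega\rangle .\label{K1}
\end{gather}

\medskip
(c) \emph{Localization of the eigenvectors.} We show that
\begin{equation}\label{loc}
\sqrt Z\,\sum_{i\le N}z_i^{-2\tau-1}(z_i-z)\,|\langle\phi_i,\Omega\rangle|\le\kappa^2n^{o(1)}.
\end{equation}
Call $i$ \emph{low} if $t_i\le n^{-1/3}\log n$. By \eqref{sums}, the other indices satisfy
$$\sum z_i^{-2\tau}\le n\,(1+n^{-2/3}\log^2n)^{1-2\tau}\le n^{-3}.$$
Since $|\Omega|\le\sqrt n$, they are negligible in \eqref{loc}. By \eqref{xi} there are $O(\log^3n)$ low indices, so $Z=O(\log^3n)$. For low $i$ we have $z_i-z\le\kappa^2n^{o(1)}$ and, again by \eqref{xi},
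\begin{equation}\label{gap}
|t_l-t_i|\gtrsim n^{-1/3}(\log n)^{-2},\qquad l\ne i.
\end{equation}

Fix a low $i$. We construct a polynomial of small degree that isolates $z_i$. Put $r=\lceil\log^9n\rceil$, $\ell=\lceil\log n\rceil$ and $Y=n^{-1/3}\log^6n$. For $t_l\le Y$, write $t_l=Y\sin\vartheta_l$ with $\vartheta_l\in[0,\pi/2]$. Note that $\vartheta_i=o(1)$. Using Jackson's kernel $\Phi(\vartheta)=\big(\sin r\vartheta/(r\sin\vartheta)\big)^{2\ell}$, define $p$ by
$$p(1+Y^2\sin^2\vartheta)=\Phi(\vartheta-\vartheta_i)+\Phi(\vartheta+\vartheta_i).$$
The right side is an even trigonometric polynomial in $2\vartheta$, so $p$ is a polynomial of degree at most $r\ell$. We have $p(z_i)\ge1$, and $0\le p\le2$ on $[1,1+Y^2]$.

If $l\ne i$ and $t_l\le Y$, then $r|\sin(\vartheta_l\pm\vartheta_i)|\gtrsim\log n$ by \eqref{gap}, and so $|p(z_l)|\le2n^{-2}$. For $t\ge Y$, the extremal property of Chebyshev polynomials gives
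$$|p(1+t^2)|\le2(2t/Y)^{2r\ell}\le2n^{-2}(1+t^2)^{\tau/2}.$$
The second inequality holds at $t=Y$ because $\tau Y^2\ge\log^{12}n$, while $r\ell\sim\log^{10}n$. For the same reason, the right side has the larger logarithmic derivative on $[Y,\infty)$.

Let $\mathbf e_0$ be the first coordinate vector. The vector $p(J)\mathbf e_0/(p(z_i)\phi_i(0))$ is supported on the coordinates $0,\dots,r\ell$. Its squared distance from $\phi_i$ is at most
$$z_i^{2\tau}\sum_{l\ne i}z_l^{-2\tau}p(z_l)^2\le4n^{-3}z_i^{2\tau}.$$
Splitting the inner product at the coordinate $r\ell$ gives $|\langle\phi_i,\Omega\rangle|\le\sqrt{r\ell+1}+2n^{-1}z_i^\tau$. This proves \eqref{loc}.

Taking residues in \eqref{A} and using \eqref{prod}, we find
$$|\phi_i(0)\phi_i(N)|\le\sqrt{\omega_0\omega_N}\,A(z)\,(z_i-z)\,z_i^n\,\Xi .$$
Insert this in \eqref{K1}. By \eqref{loc}, $K_1^j1(x)\le A(z)\,\Xi\,\kappa^2n^{o(1)}$ for all $j\ge n_1:=n+3\tau+1$. Summing and using \eqref{prod} again,
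\begin{equation}\label{chain}
\sum_{j\ge n_1}z^jK_1^j1(x)\le A(z)\,n^{(1-\eps^2)/6+o(1)}.
\end{equation}

\medskip
(d) \emph{The half-line.} Define $d>0$ by $\sinh(d/2)=\sqrt n$. Let
$$w_2=\tfrac12\Delta_d+\tfrac14\mathbf 1_{\{v>d\}}\dd v,\qquad w=w_1+w_2,$$
with operators $K_2$ and $K=K_1+K_2$. We claim that
\begin{equation}\label{rho}
\rho(w)\le1+2n^{-2/3}.
\end{equation}
Let $\E(h)=1$, put $P=\int_d^\infty h'^2$, and write $\E_I$ for the energy of $h$ on an interval $I$. Apply $\rho(w_1)=1$ to the function equal to $h$ on $(-\infty,0]$ and to $h(0)e^{-v/2}$ on $[0,\infty)$. This gives the first relation below, and the second is immediate:
$$\int h^2\dd w_1\le\E_{(-\infty,0)}+\tfrac12h(0)^2,\qquad \int h^2\dd w_2=\tfrac12h(d)^2+\E_{(d,\infty)}-P .$$
Minimizing the energy on $(0,d)$ with the given boundary values yields
$$\E_{(0,d)}\ge\frac{(h(0)^2+h(d)^2)\cosh(d/2)-2h(0)h(d)}{2\sinh(d/2)}\ge\frac{h(0)^2+h(d)^2}2-\frac{|h(0)h(d)|}{\sqrt n}.$$
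Also $|h(0)|\le1$, and $h(d)^2\le2\int_d^\infty|hh'|\le4\sqrt P$. Therefore
$$\int h^2\dd w\le1-P+2P^{1/4}n^{-1/2}\le1+2n^{-2/3},$$
which proves \eqref{rho}.

\medskip
(e) \emph{Conclusion.} Let $m_j=K^j1(x)$. For every $h\ge0$, we have $K_2h=K_2h(0)\,k_0$ on $(-\infty,0]$. Expanding $K^j$ according to the first factor $K_2$ gives
\begin{equation}\label{dec}
m_j=K_1^j1(x)+\sum_{l=1}^jA_{j-l}W_l,\qquad W_l=K_2K^{l-1}1(0).
\end{equation}
A direct computation shows that $K_21=1$ on $[d,\infty)$. So $W_l\ge e^{-d/2}\ge1/(3\sqrt n)$, and
$$W:=\sum_{l\ge1}z^lW_l\ge\frac z{3\kappa^2\sqrt n}=n^{1/6-o(1)}.$$
Together with \eqref{chain} and \eqref{dec}, this gives $\sum_{j\ge n_1}z^jm_j\le2A(z)W$.

Suppose that $K^n1\le\zeta K^{n-1}1$ on $\R$, where $\zeta=1+(1-\eps)\kappa^2$. Then $m_{j+1}\le\zeta m_j$ for all $j\ge n$. Since $z\zeta\le1-\eps\kappa^2$ and $A_0W_j\le m_j$, the sum $W$ is finite. Put $R=\lfloor\eps n\kappa/4\rfloor$. As $R\kappa^2\to\infty$,
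$$\sum_{j\ge n_1+R}z^jm_j\le(z\zeta)^R\sum_{j\ge n_1}z^jm_j=o(1)\,A(z)W .$$
On the other hand, consider the probability law $z^jA_j/A(z)$. By \eqref{A}, \eqref{mean} and \eqref{sums}, its mean is at least $n+\eps n\kappa/2$, and its variance is $O(n/\kappa)=o(n^2\kappa^2)$. By Chebyshev's inequality it gives mass at least $1/2$ to $[n_1+R,\infty)$. So \eqref{dec} yields
$$\sum_{j\ge n_1+R}z^jm_j\ge\tfrac12A(z)W,$$
a contradiction.

Hence $\sup K^n1/K^{n-1}1>\zeta$ for all large $n$. By \eqref{rho},
$$\gamma_n\ge\frac{1+(1-\eps)\kappa^2}{1+2n^{-2/3}}=1+\Big(\frac14(1-\eps)^{5/3}-o(1)\Big)\Big(\frac{\log n}n\Big)^{2/3}.$$
Since $\eps$ is arbitrary, Proposition \ref{lower} follows.\qed

\end{document}
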